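\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Wo}{\mathring W^{m,2}}

\begin{document}

\title[A short proof of the polyharmonic Wiener test]{A short proof of the Wiener test\\ for the polyharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wiener test of Mayboroda and Maz'ya gives a sufficient and a necessary capacitary condition for the continuity, at a boundary point, of the derivatives of order $[m-n/2+1/2]$ of solutions to the Dirichlet problem for $(-\Delta)^m$. We give a short self-contained proof for every $m$, every dimension $2\le n\le 2m+1$, and every open set.

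The weights built from fundamental solutions in the original argument are replaced by a smooth cut-off, and both halves of the test are deduced from one local estimate. After an elementary study of the symbol, odd and even dimensions are treated together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A harmonic function with continuous Dirichlet data need not attain these data at every boundary point. Wiener \cite{Wiener} described the points at which it always does. For $n\ge3$, the origin $O\in\partial\Omega$ is such a point if and only if
\[
\sum_{j=0}^\infty 2^{j(n-2)}\,{\rm cap}\,(\overline{B_{2^{-j}}}\setminus\Omega)=\infty,
\]
where ${\rm cap}$ is the harmonic capacity and $B_r=\{|x|<r\}$. The same condition governs uniformly elliptic second order equations in divergence form \cite{LSW}. A recent short proof for the Laplacian can be found in \cite{Kim}.

The second order theory rests on the maximum principle. For equations of order $2m$, a substitute involving the derivatives of order $m-1$ is available in smooth domains \cite{Agmon} and, for $(-\Delta)^m$, in three-dimensional Lipschitz domains \cite{PV}. In higher dimensions it may fail near a conical point \cite{MR}. Using weighted integral inequalities instead, Maz'ya \cite{M02} obtained a Wiener criterion for the continuity of the solutions themselves in certain dimensions $n\ge 2m$; see also the book \cite{Mbook}. The counterexamples of Li \cite{Li} show that a restriction on the dimension is unavoidable.

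When $2\le n\le 2m+1$, the natural object is the gradient of order
\begin{equation}\label{lambda}
\lambda=\begin{cases} m-n/2+1/2, & n \text{ odd},\\ m-n/2, & n\text{ even}.\end{cases}
\end{equation}
After treating the case $m=2$, $n=3$ in \cite{MM09}, Mayboroda and Maz'ya proved that this gradient is bounded in any bounded domain \cite{MM14}, and then established a Wiener test for its continuity \cite{MM18}. The proof in \cite{MM18} uses the main theorems of \cite{MM14} together with finer information taken from their proofs.

{\it The purpose of this paper is to give a short proof of that test, in full generality, which uses no result of \cite{MM09}, \cite{MM14} or \cite{MM18}.}

We recall the statement. For an open set $\Omega\subset\RR^n$, let $\Wo(\Omega)$ be the completion of $C_0^\infty(\Omega)$ with respect to $\|\nabla^m u\|_{L^2}$. The point $O\in\partial\Omega$ is called {\it $\lambda$-regular} if for every $f\in C_0^\infty(\Omega)$ the solution of
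\begin{equation}\label{problem}
(-\Delta)^m u=f\ \text{ in }\Omega,\qquad u\in\Wo(\Omega),
\end{equation}
satisfies $\nabla^\lambda u(x)\to0$ as $x\to O$, $x\in\Omega$. Existence of the solution is part of this requirement. It is automatic for bounded $\Omega$, and is discussed for unbounded $\Omega$ in Section~\ref{sUnb}.

Put
\[
Z=\{0,1,\dots,\lambda\}\ \text{ for odd } n,\qquad
Z=\{\lambda,\lambda-2,\lambda-4,\dots\}\cap[0,\infty)\ \text{ for even } n.
\]
Let $\Pi$ be the span of the spherical harmonics with degrees in $Z$, regarded as functions of $x/|x|$, and let $\Pi_1$ be its unit sphere in the norm of $L^2(S^{n-1})$. For $P\in\Pi$, an open set $D\not\ni O$ and a compact set $K\subset D$, the polyharmonic capacity of \cite{MM18} is
\[
{\rm Cap}_P(K,D)=\inf\Big\{\int_D|\nabla^mU|^2\,dx:\ U\in\Wo(D),\ U=P\text{ near }K\Big\}.
\]
With $C_{r,R}=\{r<|x|<R\}$, we write
\begin{equation}\label{kappa}
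K_j=\overline{C_{2^{-j},2^{-j+2}}}\setminus\Omega,\qquad A_j=C_{2^{-j-2},2^{-j+4}},\qquad
\kappa_j(P)=2^{-j(2m-n)}\,{\rm Cap}_P(K_j,A_j).
\end{equation}

\begin{theorem}[Mayboroda and Maz'ya \cite{MM18}]\label{main}
Let $m\in\NN$ and $2\le n\le 2m+1$, let $\Omega\subset\RR^n$ be open, and let $O\in\partial\Omega$. The point $O$ is $\lambda$-regular provided that
\begin{equation}\label{suff}
\sum_{j=0}^\infty\inf_{P\in\Pi_1}\kappa_j(P)=\infty\ \ (n\text{ odd}),\qquad
\sum_{j=0}^\infty j\inf_{P\in\Pi_1}\kappa_j(P)=\infty\ \ (n\text{ even}).
\end{equation}
In the other direction, $\lambda$-regularity of $O$ implies that
\begin{equation}\label{nec}
\inf_{P\in\Pi_1}\sum_{j=0}^\infty\kappa_j(P)=\infty\ \ (n\text{ odd}),\qquad
\inf_{P\in\Pi_1}\sum_{j=0}^\infty j\,\kappa_j(P)=\infty\ \ (n\text{ even}).
\end{equation}
\end{theorem}

The framework of our proof is due to Mayboroda and Maz'ya. From \cite{MM09} and \cite{MM14} we take the passage to $|x|^{-\lambda}u$ on the cylinder, the inequalities of Proposition~\ref{pCoer}, the idea of adding to their weight a term attached to one sphere, and the way to pass from spheres to pointwise bounds. From \cite{MM18} we take the inequality of Lemma~\ref{lPoin}, the summation argument used there in even dimensions, and the plan of constructing an irregular solution from glued capacitary test functions by means of a bilinear estimate. All of these are proved below. The simplification has three sources.

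The main one is the choice of the weight. In \cite{MM14} it is built from a fundamental solution of an ordinary differential operator of order $2m$. This produces terms of order zero spread over the whole cylinder, whose sign has to be determined. The required positivity theory \cite[Sections 3, 4, 6]{MM14} distinguishes several parities, and enters again in \cite[Section 6]{MM18}. We use any smooth step function, or its primitive. The critical terms of order zero are then confined to an interval of length one, on which the function is constant up to an error controlled by the energy. Only the integral of their coefficient matters, and this is read off from the lowest term of the symbol (Theorem~\ref{tWeight}).

Secondly, in odd dimensions the argument of the symbol is an alternating sum of decreasing angles. This gives the positivity of its real part directly (Lemma~\ref{lSymb}), in place of the recurrence relations and case analysis of \cite[Section 2]{MM14}.

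Thirdly, the local estimate (Proposition~\ref{pLocal}) is proved with a right-hand side, so that it serves for both halves of the theorem. We need no separate proof that regularity is a local property, no extension operator and no iteration.

Apart from Plancherel's theorem and the basic theory of Sobolev spaces and spherical harmonics, the only fact we quote is the interior estimate \eqref{interior}. Section numbers of \cite{MM14} and \cite{MM18} refer to the arXiv versions.

\section{Integral inequalities for the polyharmonic operator}\label{sIneq}

\subsection{Notation}

Functions are real-valued, and elements of $C_0^\infty(\Omega)$ are extended by zero. Positive constants $C,c$ depend only on $m$ and $n$ unless we indicate otherwise, and $\approx$ denotes a two-sided bound with such constants. Balls and annuli centered at $Q$ are written $B_r(Q)$ and $C_{r,R}(Q)$. We take for $\nabla^m u$ the full tensor of derivatives, so that $\int|\nabla^m u|^2dx=\int u\,(-\Delta)^mu\,dx$ on $C_0^\infty$. The parity of the dimension is recorded by
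\[
\sigma=2\lambda+n-2m,\qquad \rho(t)=t^{1-\sigma}.
\]
Thus $\sigma=1$, $\rho=1$ for odd $n$, and $\sigma=0$, $\rho=t$ for even $n$.

We identify $\RR^n\setminus\{O\}$ with the cylinder $\RR\times S^{n-1}$ by $x=e^{-t}\omega$. For functions on the cylinder, $\|v(t)\|$ is the norm of $v(t,\cdot)$ in $L^2(S^{n-1})$, and $\langle v,w\rangle=\iint vw\,d\omega\,dt$, extended by duality when necessary. Expand $v=\sum v_{pl}(t)Y^p_l(\omega)$ in an orthonormal basis of spherical harmonics, $p$ being the degree, and set
\[
\cN[v](t)=\sum_{p,l}\sum_{k=0}^m(1+p)^{2(m-k)}\,|v_{pl}^{(k)}(t)|^2 .
\]
{\it We denote by $\cE[v](t)$ the same sum without the terms in which $k=0$ and $p\in Z$.}

Since $\sum(1+p)^{2k}\phi_{pl}^2\approx\|\phi\|^2_{W^{k,2}(S^{n-1})}$, the integral of $\cN[v]$ over an interval $I$ is equivalent to the squared norm of $v$ in $W^{m,2}(I\times S^{n-1})$. If $I$ corresponds to the annulus $C_{s,as}$ and $u=|x|^\lambda v$, scaling gives
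\begin{equation}\label{norms}
\int_I\cN[v]\,dt\approx\sum_{k=0}^m s^{2k-n}\int_{C_{s,as}}|\nabla^kv|^2\,dx
\approx\sum_{k=0}^m s^{2k-n-2\lambda}\int_{C_{s,as}}|\nabla^ku|^2\,dx,
\end{equation}
with constants depending also on $a$. For $v\in W^{m,2}_{loc}(\RR\times S^{n-1})$ the function $\|v(t)\|$ is continuous, and by the one-dimensional Sobolev inequality
\begin{equation}\label{trace}
\|v(\tau)\|^2\le C\int_\tau^{\tau+1}\cN[v]\,dt.
\end{equation}

Define the operator $\cL$ on the cylinder by
\begin{equation}\label{defL}
(-\Delta)^m(|x|^\lambda v)=|x|^{\lambda-2m}\cL v .
\end{equation}
As $dx=e^{-nt}d\omega\,dt$, for $v\in W^{m,2}(\RR\times S^{n-1})$ with compact support we have
\begin{equation}\label{energy}
\int_{\RR^n}|\nabla^m(|x|^\lambda v)|^2\,dx=\langle\cL v,e^{-\sigma t}v\rangle .
\end{equation}
On the coefficient $v_{pl}$ the operator $\cL$ acts as a polynomial $L_p(\partial_t)$. To find it, apply $m$ times the formula $-\Delta(|x|^aY^p_l)=(p-a)(p+a+n-2)|x|^{a-2}Y_l^p$, starting from $a=\lambda-z$, and list the second factors in reverse order. The result is
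\begin{equation}\label{symbol}
L_p(z)=\prod_{j=0}^{m-1}(q+2j+z)(q+2j+\sigma-z),\qquad q=p-\lambda .
\end{equation}
Note that $q\ge-\lambda\ge 1-m$.

\subsection{The symbol and the weight $\rho$}

\begin{lemma}\label{lSymb}
The polynomials $L_p$ have the following properties.
\begin{enumerate}
\item[(i)] If $n$ is even, then $L_p(z)=\sum_{k=0}^mc_{kp}(-z^2)^k$, where $c_{0p}=0$ for $p\in Z$, and $c_{kp}\ge c\,(1+p)^{2(m-k)}$ in all other cases.
\item[(ii)] If $n$ is odd and $q_+=\max\{q,0\}$, then
\[
\operatorname{Re}L_p(i\gamma)\ge c\,(q_+^2+\gamma^2)\big((1+p)^2+\gamma^2\big)^{m-1},\qquad\gamma\in\RR .
\]
\item[(iii)] If $p\in Z$, the term of lowest degree in $L_p(-z)$ is $-a_pz^{2-\sigma}$ with $a_p>0$. In particular, $L_p(-\partial_t)\rho=0$ for $p\in Z$, and $\cL P=0$ for $P\in\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every factor in \eqref{symbol} is of the form $k\pm z$ with $k\in\ZZ$ and $|k-p|\le2m$. Hence either $k=0$ or $|k|\approx1+p$.

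For even $n$ we have $L_p(z)=\prod_j\big((q+2j)^2-z^2\big)$. One of the numbers $q+2j$ vanishes if $p\in Z$, and none does otherwise. This gives (i), and (iii) with $a_p=c_{1p}$.

For odd $n$, put $b=q+2m-1$, so that $b>|q|$ and
\[
L_p(z)=(q+z)(q+1-z)(q+2+z)\cdots(b-z).
\]
If $1\le k\le-q$, then $z$ has the same sign in the factors with constant terms $k$ and $-k$, and their product is $-(k^2-z^2)$. For $q\le 0$ the factor with constant term zero is $(-1)^qz$. Therefore, for either sign of $q$,
\begin{equation}\label{factor}
L_p(z)=(q_++z)(|q|+1-z)(|q|+2+z)\cdots(b-z)\prod_{1\le k\le-q}(k^2-z^2),
\end{equation}
where the signs of $z$ in the linear factors alternate. Since $p\in Z$ means $q_+=0$, (iii) follows.

By symmetry and continuity it suffices to prove (ii) for $\gamma>0$. The angle $\theta(k)=\arg(k+i\gamma)\in(0,\pi/2]$ decreases in $k\ge0$, and by \eqref{factor} the argument of $L_p(i\gamma)$ is
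\[
\Theta=\theta(q_+)-\theta(|q|+1)+\theta(|q|+2)-\dots-\theta(b).
\]
Grouping all terms in consecutive pairs gives $\Theta\ge0$. Grouping all but the first and the last gives $\Theta\le\theta(q_+)-\theta(b)<\pi/2$. Hence
\[
\operatorname{Re}L_p(i\gamma)\ge|L_p(i\gamma)|\cos\big(\theta(q_+)-\theta(b)\big)
=(q_+b+\gamma^2)\,\frac{|L_p(i\gamma)|}{|q_++i\gamma|\,|b+i\gamma|}.
\]
The last fraction is a product of $2m-2$ numbers $|k+i\gamma|$ with $|k|\approx 1+p$. As $b\ge q_+$, this proves (ii).
\end{proof}

\begin{proposition}\label{pCoer}
If $w\in W^{m,2}(\RR\times S^{n-1})$ has compact support, then
\begin{equation}\label{coer0}
\langle\cL w,w\rangle\ge c\int\cE[w]\,dt .
\end{equation}
If in addition $w=0$ for $t<0$, then
\begin{equation}\label{coer}
\langle\cL w,\rho w\rangle\ge c\int\rho\,\cE[w]\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{coer0} follows from Plancherel's theorem and Lemma~\ref{lSymb}; in odd dimensions we use that $q_+\approx1+p$ for $p\notin Z$. For odd $n$, \eqref{coer} is the same inequality. For even $n$, it follows from Lemma~\ref{lSymb}(i) and the identity
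\[
(-1)^k\int y^{(2k)}\,ty\,dt=\int y^{(k)}\big(ty^{(k)}+ky^{(k-1)}\big)\,dt=\int t\,|y^{(k)}|^2\,dt,\qquad y\in C_0^\infty(\RR).\qedhere
\]
\end{proof}

\subsection{The weight $g$}

By a {\it weight} we mean a function $g\in C^\infty(\RR)$ such that $|g^{(k)}(t)|\le C_k\,\rho(t)$ for $t\ge1$ and all $k\ge0$. For the weights used below, $C_k$ depends only on $k$, $m$ and $n$. Derivatives of weights are again weights.

Let $g$ be a weight, $y_1\in C^\infty(\RR)$, $y_2\in C_0^\infty(1,\infty)$ and $i+j\le2m$. If one of $i,j$ exceeds $m$, integrate by parts until it equals $m$. In all cases we obtain
\begin{equation}\label{parts}
\Big|\int y_1^{(i)}y_2^{(j)}g\,dt\Big|\le C\sum_{i',j'}\int\rho\,|y_1^{(i')}|\,|y_2^{(j')}|\,dt,
\end{equation}
where $\min\{i,m\}\le i'\le m$, $\min\{j,m\}\le j'\le m$ and $i'+j'\le i+j$. In particular, a factor that carries a derivative on the left still carries one on the right.

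Let $X$ be the space of functions in $W^{m,2}(\RR\times S^{n-1})$ with compact support in $\{t\ge1\}$. The coefficient of $z^k$ in $L_p$ is $O\big((1+p)^{2m-k}\big)$. Hence \eqref{parts}, the Cauchy--Schwarz inequality and density give
\begin{equation}\label{crude}
|\langle\cL v,gw\rangle|\le C\int\rho\,\cN[v]^{1/2}\cN[w]^{1/2}\,dt,\qquad v\in W^{m,2}_{loc}(\RR\times S^{n-1}),\quad w\in X .
\end{equation}
The next theorem is the core of the proof. For $w\in X$ we write
\[
\|w\|_X^2=\max_t\|w(t)\|^2+\int\rho\,\cE[w]\,dt .
\]

\begin{theorem}\label{tWeight}
For each $w\in X$ there is a weight $g$, with constants $C_k$ independent of $w$, such that
\begin{equation}\label{lower}
\|w\|_X^2\le C\,\langle\cL w,gw\rangle
\end{equation}
and, for every $T\in W^{m,2}_{loc}(\RR\times S^{n-1})$,
\begin{equation}\label{upper}
|\langle\cL T,gw\rangle|\le C\,\|w\|_X\Big(\int_1^\infty\rho\,\cN[T]\,dt\Big)^{1/2}.
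\end{equation}
\end{theorem}

\begin{proof}
Put $E=\int\rho\,\cE[w]\,dt$, and let $M=\max_t\|w(t)\|$ be attained at $\tau\ge1$. Fix once and for all $\chi\in C^\infty(\RR)$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Define
\[
h(t)=\chi(t-\tau)\ \text{ for odd }n,\qquad h(t)=\int_0^t\chi(s-\tau)\,ds\ \text{ for even }n .
\]
This is a weight, uniformly in $\tau$, and $h^{(2-\sigma)}(t)=\chi'(t-\tau)$. For $p\in Z$ let $\psi_p=L_p(-\partial_t)h$. By Lemma~\ref{lSymb}(iii), $\psi_p$ equals $-a_p\chi'(t-\tau)$ plus a linear combination of higher derivatives of $\chi(t-\tau)$. Thus
\begin{equation}\label{psi}
\operatorname{supp}\psi_p\subset[\tau,\tau+1],\qquad|\psi_p|\le C,\qquad\int\psi_p\,dt=a_p>0 .
\end{equation}

Let $w^\perp$ be the part of the expansion of $w$ with $p\notin Z$. Then $\cN[w^\perp]\le\cE[w]$, so \eqref{trace} and \eqref{crude} give
\begin{equation}\label{perp}
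\|w^\perp(\tau)\|^2+|\langle\cL w^\perp,hw^\perp\rangle|\le CE .
\end{equation}
There remain finitely many coefficients $y=w_{pl}$ with $p\in Z$. The integrations by parts below, and the use of \eqref{parts}, are justified by approximation in $W^{m,2}$.

Since $L_p(0)=0$, Leibniz' rule shows that $2y\,L_p(\partial_t)y-L_p(\partial_t)(y^2)$ is a linear combination of products $y^{(i)}y^{(j)}$ with $i,j\ge1$ and $i+j\le2m$. By \eqref{parts},
\[
\int hy\,L_p(\partial_t)y\,dt\ge\frac12\int y^2\psi_p\,dt-CE .
\]
On $[\tau,\tau+1]$ we have $|y(t)^2-y(\tau)^2|\le2M\int_\tau^{\tau+1}|y'|\,ds\le2ME^{1/2}$. By \eqref{psi}, therefore,
\[
\int y^2\psi_p\,dt\ge a_p\,y(\tau)^2-CME^{1/2}.
\]
Summing over these coefficients and using \eqref{perp}, we get
\[
\langle\cL w,hw\rangle\ge cM^2-CME^{1/2}-CE\ge\frac c2\,M^2-C'E .
\]
In view of \eqref{coer}, inequality \eqref{lower} holds for $g=h+\Lambda\rho$ with $\Lambda=\Lambda(m,n)$ large enough.

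We turn to \eqref{upper}. The contribution of $w^\perp$ is bounded as required by \eqref{crude}. For $y=w_{pl}$ with $p\in Z$, we have $L_p(-\partial_t)g=\psi_p$ by Lemma~\ref{lSymb}(iii). Hence
\[
\int gy\,L_p(\partial_t)T_{pl}\,dt=\int T_{pl}\,L_p(-\partial_t)(gy)\,dt=\int T_{pl}\,y\,\psi_p\,dt+R,
\]
where $R$ is a linear combination of integrals $\int T_{pl}\,y^{(j)}g^{(k)}dt$ with $j\ge1$ and $j+k\le2m$. By \eqref{psi} and \eqref{parts}, the right-hand side is at most $C(M+E^{1/2})\big(\int_1^\infty\rho\,\cN[T]\,dt\big)^{1/2}$ in absolute value.
\end{proof}

\section{Local estimates for solutions to the polyharmonic equation}\label{sLocal}

In Sections~\ref{sLocal}--\ref{sNec} we assume that $O\notin\Omega$ and that
\begin{equation}\label{F}
\|u\|_{W^{m,2}(B_R)}\le C(\Omega,R)\,\|\nabla^mu\|_{L^2(\RR^n)}\qquad\text{for all }u\in C_0^\infty(\Omega),\ R>0 .
\end{equation}
Then $\Wo(\Omega)$ is continuously embedded in $W^{m,2}_{loc}(\RR^n)$, and \eqref{problem} is uniquely solvable by the Riesz theorem. For bounded $\Omega$, \eqref{F} is Friedrichs' inequality. Section~\ref{sUnb} shows that assuming it involves no loss of generality.

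\begin{proposition}\label{pLocal}
Let $u\in\Wo(\Omega)$ and $v=|x|^{-\lambda}u$. Suppose that
\[
\cL v=\cL T+F\quad\text{in }\Omega\cap B_1,
\]
where $T\in W^{m,2}_{loc}(\RR\times S^{n-1})$ and $F\in L^2_{loc}(\RR\times S^{n-1})$ vanish for $t<2$. Then
\begin{multline}\label{local}
\sup_{t\ge2}\|v(t)\|^2+\int_2^\infty\rho\,\cE[v]\,dt\\
\le C\int_1^2\cN[v]\,dt+C\int_2^\infty\rho\,\cN[T]\,dt+C\Big(\int_2^\infty\rho\,\|F(t)\|\,dt\Big)^2,
\end{multline}
where $C$ does not depend on $\Omega$.
\end{proposition}

\begin{proof}
Assume first that $\overline\Omega$ is a compact subset of $\RR^n\setminus\{O\}$. Fix a smooth function $\zeta(t)$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Then $w=\zeta v\in X$. Let $g$ be the weight given by Theorem~\ref{tWeight}, and write
\[
\langle\cL w,gw\rangle=\langle\cL v,\zeta gw\rangle+\langle\cL v,g(1-\zeta)w\rangle-\langle\cL((1-\zeta)v),gw\rangle .
\]
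When \eqref{crude} is applied to the last two terms, the integrands vanish outside $[1,2]$. These terms are thus bounded by $C\int_1^2\cN[v]\,dt$. Since $\zeta gw\in\Wo(\Omega\cap B_1)$, the first term equals $\langle\cL T+F,\zeta gw\rangle=\langle\cL T+F,gw\rangle$. Now \eqref{lower} and \eqref{upper} yield
\[
\|w\|_X^2\le C\int_1^2\cN[v]\,dt+C\|w\|_X\Big\{\Big(\int_2^\infty\rho\,\cN[T]\,dt\Big)^{1/2}+\int_2^\infty\rho\,\|F(t)\|\,dt\Big\}.
\]
As $\|w\|_X<\infty$ and $w=v$ for $t\ge2$, this gives \eqref{local}.

In general, exhaust $\Omega$ by an increasing sequence of open sets $\Omega_k\Subset\Omega$, and let $u_k$ be the orthogonal projection of $u$ onto $\Wo(\Omega_k)$. Then $(-\Delta)^mu_k=(-\Delta)^mu$ in $\Omega_k$, so \eqref{local} holds for $|x|^{-\lambda}u_k$ with the same $T$ and $F$. Moreover, $u_k\to u$ in $\Wo(\Omega)$, and hence in $W^{m,2}_{loc}(\RR^n)$. Restrict the left-hand side of \eqref{local} to $2\le t\le t_0$, let $k\to\infty$, and then let $t_0\to\infty$.
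\end{proof}

Let $I_j=\big((j-4)\log2,\,(j+2)\log2\big)$ be the interval that corresponds to the annulus $A_j$.

\begin{corollary}\label{cPoint}
Let $O\in\partial\Omega$, $u\in\Wo(\Omega)$ and $v=|x|^{-\lambda}u$. If $(-\Delta)^mu=0$ in $\Omega\cap B_{2^{-j+4}}$, then
\[
\limsup_{x\to O,\ x\in\Omega}|\nabla^\lambda u(x)|^2\le C\int_{I_j}\cN[v]\,dt .
\]
\end{corollary}

\begin{proof}
The substitution $u\mapsto s^{-\lambda}u(s\,\cdot)$ preserves the left-hand side and translates $v$ in $t$. We may therefore take $j=2$, so that $A_j=C_{1/16,4}$.

For $x\in\Omega$, let $Q$ be a nearest point of $\partial\Omega$ and put $d=|x-Q|$. Then $d\le|x|$ and $|Q|\le2|x|$. If $|x|$ is small, we have $B_1(Q)\subset B_4$, $C_{e^{-2},e^{-1}}(Q)\subset A_2$ and $2d<e^{-2}$. Apply Proposition~\ref{pLocal} with the origin moved to $Q$ and with $T=F=0$. By \eqref{norms},
\[
r^{-2\lambda}\int_{S^{n-1}}u(Q+r\omega)^2\,d\omega\le C\|u\|^2_{W^{m,2}(A_2)}\le C\int_{I_2}\cN[v]\,dt,\qquad0<r<2d .
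\]
Since $u$ is polyharmonic in $B_d(x)$, it satisfies the standard interior estimate
\begin{equation}\label{interior}
|\nabla^\lambda u(x)|^2\le C\,d^{-n-2\lambda}\int_{B_d(x)}u^2\,dy .
\end{equation}
As $B_d(x)\subset B_{2d}(Q)$, integration in $r$ completes the proof.
\end{proof}

Applied at every boundary point of a bounded set, the corollary also gives the theorem of \cite{MM14} that $\nabla^\lambda u$ is bounded for solutions of \eqref{problem}.

\section{The sufficient condition for $\lambda$-regularity}\label{sSuff}

\subsection{A Poincar\'e-type inequality}

By \eqref{norms} and Friedrichs' inequality in $A_j$,
\begin{equation}\label{cap}
\kappa_j(P)\approx\inf\Big\{\int_{I_j}\cN[U]\,dt:\ U\in\Wo(A_j),\ U=P\text{ near }K_j\Big\}.
\end{equation}
Put $\kappa_j=\inf_{P\in\Pi_1}\kappa_j(P)$. By homogeneity, $\kappa_j(P)\ge\kappa_j\|P\|^2$ for all $P\in\Pi$.

\begin{lemma}\label{lPoin}
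If $u\in\Wo(\Omega)$ and $v=|x|^{-\lambda}u$, then
\[
\kappa_j\int_{I_j}\cN[v]\,dt\le C\int_{I_j}\cE[v]\,dt .
\]
\end{lemma}

\begin{proof}
By density we may assume that $u\in C_0^\infty(\Omega)$, so that $v=0$ near $K_j$. Let $P\in\Pi$ have as its coefficients the mean values over $I_j$ of the functions $v_{pl}$, $p\in Z$. The one-dimensional Poincar\'e inequality gives
\begin{equation}\label{poin}
\int_{I_j}\cN[v-P]\,dt\le C\int_{I_j}\cE[v]\,dt .
\end{equation}
Fix $\xi\in C_0^\infty(A_0)$ equal to $1$ near $\overline{C_{1,4}}$. The function $U=\xi(2^jx)(P-v)$ is admissible in \eqref{cap}, whence
\[
\kappa_j\|P\|^2\le C\int_{I_j}\cN[v-P]\,dt.
\]
Using instead $\xi(2^jx)P_1$ with any $P_1\in\Pi_1$, we see that $\kappa_j\le C$. Since $\cN[v]\le2\cN[v-P]+C\|P\|^2$, the lemma follows from \eqref{poin}.
\end{proof}

\subsection{Proof of sufficiency}

Condition \eqref{suff} says that $\sum_{j\ge1}\rho(j)\kappa_j=\infty$. Let $u$ solve \eqref{problem} and put $v=|x|^{-\lambda}u$. A dilation by a power of $2$ shifts the sequence $\kappa_j$ and preserves \eqref{suff}, so we may assume that $f=0$ in $B_1$.

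The intervals $I_j$ with $j\ge7$ lie in $(2,\infty)$ and have bounded overlap, and $\rho\approx\rho(j)$ on $I_j$. Corollary~\ref{cPoint}, Lemma~\ref{lPoin} and Proposition~\ref{pLocal} give, in this order,
\[
\limsup_{x\to O,\ x\in\Omega}|\nabla^\lambda u(x)|^2\,\sum_{j=7}^k\rho(j)\kappa_j
\le C\sum_{j=7}^k\rho(j)\kappa_j\int_{I_j}\cN[v]\,dt
\le C\int_2^\infty\rho\,\cE[v]\,dt<\infty .
\]
Letting $k\to\infty$, we conclude that the upper limit is zero. Thus $O$ is $\lambda$-regular. \qed

\section{The necessary condition for $\lambda$-regularity}\label{sNec}

Suppose that \eqref{nec} fails, so that $\sum_{j\ge1}\rho(j)\kappa_j(P)<\infty$ for some $P\in\Pi_1$. We shall find a solution of \eqref{problem} for which $|x|^{-\lambda}u$ stays close to $P$ near $O$. Let $\eps\in(0,1)$ be a number to be chosen at the end. Constants $C_\Omega$ may depend on $\Omega$ but not on $\eps$.

\subsection{The auxiliary functions $T$ and $H$}

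By \eqref{cap}, there are $U_j\in\Wo(A_j)$ with $U_j=P$ near $K_j$ and $\int\cN[U_j]\,dt\le C\kappa_j(P)+2^{-j}$. Choose $J\ge7$ such that
\[
\sum_{j\ge J}\rho(j)\int\cN[U_j]\,dt\le\eps^2 .
\]
Fix a radial $\eta\in C_0^\infty(C_{1,4})$ such that the functions $\eta_j(x)=\eta(2^jx)$, $j\in\ZZ$, sum to $1$ on $\RR^n\setminus\{O\}$. Set
\[
T=\sum_{j\ge J}\eta_jU_j,\qquad H=\sum_{j\ge J}\eta_jP,
\]
and let $T_k$, $H_k$ be the corresponding sums over $J\le j\le k$. All these functions vanish for $t<2$, and $H=P$ for large $t$. By bounded overlap,
\begin{equation}\label{Tsmall}
\int\rho\,\cN[T]\,dt\le C\eps^2,\qquad\int\rho\,\cN[T_k]\,dt\le C\eps^2 .
\end{equation}

\begin{lemma}\label{lAdm}
We have $|x|^\lambda(H-T)\in\Wo(\Omega)$ and $\|\nabla^m(|x|^\lambda T)\|_{L^2(\Omega)}\le C\eps$.
\end{lemma}

\begin{proof}
Since $e^{-\sigma t}$ is a weight, \eqref{energy}, \eqref{crude} and \eqref{Tsmall} give $\|\nabla^m(|x|^\lambda T_k)\|_{L^2}\le C\eps$. On a compact set not containing $O$ we have $T_k=T$ for large $k$, and the second assertion follows.

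Because $\cL P=0$, the function $\cL H_k$ is supported in $A_J\cup A_k$. Both $H_k$ and $\cL H_k$ are bounded uniformly in $k$, so \eqref{energy} gives $\|\nabla^m(|x|^\lambda H_k)\|_{L^2}\le C$.

Each function $\eta_j(P-U_j)$ has compact support in $\Omega$. Hence $|x|^\lambda(H_k-T_k)$ is a bounded sequence in $\Wo(\Omega)$. A subsequence converges weakly in this space, and by \eqref{F} its limit is $|x|^\lambda(H-T)$.
\end{proof}

\subsection{Conclusion of the proof}

The function $\cL H$ is smooth and has compact support in $A_J$. Approximate it in $L^2(\Omega\cap A_J)$ by $G\in C_0^\infty(\Omega\cap A_J)$, so closely that $F=G-\mathbf 1_\Omega\,\cL H$ satisfies
\begin{equation}\label{Fsmall}
\int\rho\,\|F(t)\|\,dt\le\eps,\qquad\big\||x|^{\lambda-2m}F\big\|_{L^2(\RR^n)}\le\eps .
\end{equation}
Let $u$ be the solution of \eqref{problem} with $f=|x|^{\lambda-2m}G\in C_0^\infty(\Omega)$, and put
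\[
v=|x|^{-\lambda}u,\qquad W=v-H+T .
\]
Then $|x|^\lambda W\in\Wo(\Omega)$ by Lemma~\ref{lAdm}, and $\cL W=\cL T+F$ in $\Omega$. By \eqref{defL}, this equation means that
\[
\int_\Omega\nabla^m(|x|^\lambda W)\cdot\nabla^m\varphi\,dx
=\int_\Omega\nabla^m(|x|^\lambda T)\cdot\nabla^m\varphi\,dx+\int_{B_1}|x|^{\lambda-2m}F\varphi\,dx
\]
for all $\varphi\in C_0^\infty(\Omega)$. By Lemma~\ref{lAdm}, \eqref{Fsmall} and \eqref{F}, the right-hand side is at most $C_\Omega\,\eps\|\nabla^m\varphi\|_{L^2}$. Hence $\|\nabla^m(|x|^\lambda W)\|_{L^2}\le C_\Omega\,\eps$, and then $\int_1^2\cN[W]\,dt\le C_\Omega\,\eps^2$ by \eqref{F} and \eqref{norms}.

Proposition~\ref{pLocal}, with \eqref{Tsmall} and \eqref{Fsmall}, now gives $\|W(t)\|\le C_\Omega\,\eps$ for $t\ge2$. Also $\|T(t)\|\le C\eps$ for $t\ge 2$, by \eqref{trace} and \eqref{Tsmall}. For large $t$ we have $v=P+W-T$ with $\|P\|=1$. Taking $\eps$ small enough, we obtain
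\begin{equation}\label{big}
\|v(t)\|\ge1/2\qquad\text{for all large }t .
\end{equation}

Suppose that $\nabla^\lambda u(x)\to0$ as $x\to O$ in $\Omega$. The function $u$ is a limit in $W^{m,2}_{loc}(\RR^n)$ of functions from $C_0^\infty(\Omega)$. Therefore $\nabla^\lambda u=0$ almost everywhere outside $\Omega$, and $\|\nabla^\lambda u\|_{L^\infty(B_r)}\to0$ as $r\to0$. If $\lambda\ge1$, the approximating functions also converge in $C^{\lambda-1}_{loc}$, because $\lambda-1<m-n/2$. Thus the derivatives of $u$ of order less than $\lambda$ vanish at $O$. By Taylor's formula,
\[
\|u\|_{L^\infty(B_r)}\le Cr^\lambda\|\nabla^\lambda u\|_{L^\infty(B_r)}=o(r^\lambda),
\]
which contradicts \eqref{big}. Hence $O$ is not $\lambda$-regular. \qed

\section{Unbounded open sets}\label{sUnb}

Theorem~\ref{main} has now been proved for every $\Omega$ satisfying \eqref{F}. The following lemma shows that the hypothesis of either half of the theorem implies \eqref{F}, and so completes the proof for arbitrary open sets.

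\begin{lemma}
Let $O\in\partial\Omega$. If \eqref{problem} is solvable for every $f\in C_0^\infty(\Omega)$, or if $\kappa_j>0$ for some $j$, then \eqref{F} holds.
\end{lemma}

\begin{proof}
Suppose that \eqref{F} fails. Then there are $R>0$ and $u_k\in C_0^\infty(\Omega)$ with $\|u_k\|_{W^{m,2}(B_R)}=1$ and $\|\nabla^mu_k\|_{L^2}\to0$. By Poincar\'e's inequality, after passing to a subsequence, $u_k$ converges in $W^{m,2}_{loc}(\RR^n)$ to a nonzero polynomial $u_\infty$ of degree less than $m$.

Choose $f\in C_0^\infty(\Omega)$ with $\int fu_\infty\,dx\ne0$. A solution $u$ of \eqref{problem} would give $\int fu_k\,dx=\int\nabla^mu\cdot\nabla^mu_k\,dx\to0$. So there is no solution for this $f$.

Now put $v_k=|x|^{-\lambda}u_k$. If $n$ is odd, \eqref{symbol} gives
\[
L_p(\tfrac12+i\gamma)=\prod_{j=0}^{m-1}\big((q+2j+\tfrac12)^2+\gamma^2\big)\ge4^{-m}.
\]
By \eqref{energy} and Plancherel's theorem applied to $e^{-t/2}v_k$, we obtain the Hardy inequality $\langle v_k,e^{-t}v_k\rangle\le4^m\|\nabla^mu_k\|_{L^2}^2$. This forces $u_\infty=0$, so $n$ must be even.

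For even $n$, \eqref{energy} and \eqref{coer0} give $\int\cE[v_k]\,dt\to0$. The proof of Lemma~\ref{lPoin} for functions in $C_0^\infty(\Omega)$ does not use \eqref{F}. Applying it to $u_k$ and passing to the limit, we find that $\kappa_j\int_{I_j}\cN[\,|x|^{-\lambda}u_\infty]\,dt=0$. A nonzero polynomial cannot vanish on an annulus, and therefore $\kappa_j=0$ for every $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S.\,Agmon, {\it Maximum theorems for solutions of higher order elliptic equations}, Bull. Amer. Math. Soc. 66 (1960), 77--80.

\bibitem{Kim} S.\,Kim, {\it The Wiener criterion and a boundary estimate for the Laplace equation}, arXiv:2612.01150 (2026).

\bibitem{Li} H.\,Li, {\it Counterexamples for polyharmonic Dirichlet problems and $m$-harmonic capacity}, arXiv:2611.39554 (2026).

\bibitem{LSW} W.\,Littman, G.\,Stampacchia, H.F.\,Weinberger, {\it Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 43--77.

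\bibitem{MM09} S.\,Mayboroda, V.\,Maz'ya, {\it Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation}, Invent. Math. 175 (2009), 287--334.

\bibitem{MM14} S.\,Mayboroda, V.\,Maz'ya, {\it Regularity of solutions to the polyharmonic equation in general domains}, Invent. Math. 196 (2014), 1--68; arXiv:1206.0081.

\bibitem{MM18} S.\,Mayboroda, V.\,Maz'ya, {\it Polyharmonic capacity and Wiener test of higher order}, Invent. Math. 211 (2018), 779--853; arXiv:1411.4202.

\bibitem{M02} V.\,Maz'ya, {\it The Wiener test for higher order elliptic equations}, Duke Math. J. 115 (2002), 479--512.

\bibitem{Mbook} V.\,Maz'ya, {\it Boundary behavior of solutions to elliptic equations in general domains}, EMS Tracts in Mathematics 30, European Mathematical Society, Z\"urich, 2018.

\bibitem{MR} V.\,Maz'ya, J.\,Rossmann, {\it On the Agmon--Miranda maximum principle for solutions of strongly elliptic equations in domains of $\RR^n$ with conical points}, Ann. Global Anal. Geom. 10 (1992), 125--150.

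\bibitem{PV} J.\,Pipher, G.\,Verchota, {\it Maximum principles for the polyharmonic equation on Lipschitz domains}, Potential Anal. 4 (1995), 615--636.

\bibitem{Wiener} N.\,Wiener, {\it The Dirichlet problem}, J. Math. Phys. 3 (1924), 127--146.

\end{thebibliography}

\end{document}
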